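\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mob}{\mathrm{mob}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}

\title{Hydrodynamic limit of the Symmetric Exclusion Process\\ on sparse random grids in a Riemannian manifold}
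\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sample $N$ points from a density on a complete Riemannian manifold of dimension $d\ge2$ and run the symmetric exclusion process with jumps of range $\epsilon\to0$. We prove that the heat equation is the quenched hydrodynamic limit if and only if $N\epsilon^d\to\infty$, however slowly. When $N\epsilon^d$ has a finite limit we identify the hydrodynamic limit as well, provided the density meets the percolation threshold only transversally. Some of the particles are then frozen. The others follow a homogenized heat equation on the supercritical region and are reflected at its boundary.
\end{abstract}

\section{Introduction}

A curved space has no preferred lattice, so a particle system on it is naturally defined on a random grid. \cite{GR} sample $N$ uniform points from a compact $d$-dimensional manifold and let particles jump between points at distance of order $\epsilon$. Their main theorem says that the symmetric exclusion process (SEP) has the heat equation as its hydrodynamic limit on all ``uniformly approximating grids'', meaning that the graph Laplacian of every smooth function converges. They verify this for random grids with a bandwidth that is at least of order $N^{-1/(d(d+4))}$. \cite{JRV} allow non-uniform densities and complete manifolds with Ricci curvature bounded below, and they relax the condition on the bandwidth to $N\epsilon^{d+2}/\log N\to\infty$. \cite{IKT} remove the curvature bound and add killing, for a different process on graphs built from partitions. All three papers use convergence of generators on smooth functions. On a random grid the graph Laplacian of a smooth function fluctuates by an amount of order $(N\epsilon^{d+2})^{-1/2}$, so this method needs the degrees to grow like a power of $N$.

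In this paper we drop the restriction on the bandwidth. Let the points have density $q$ and let $N\epsilon^d\to\lambda\in[0,\infty]$. Write $\theta(s)$ and $\sigma(s)$ for the percolation probability and the effective conductivity of a flat Poisson grid of intensity $s$, and $\lambda_c$ for the critical intensity. Our main result, theorem~\ref{main}, says that for almost every sample a fraction $1-\theta(\lambda q)$ of the sites is frozen, and that the occupation density of the other sites solves
\begin{equation}\label{intro}
q\,\theta(\lambda q)\,\partial_t\rho=\operatorname{div}\big(q^2\sigma(\lambda q)\nabla\rho\big)\qquad\text{on }\{\lambda q>\lambda_c\}
\end{equation}
with no flux through the boundary. Here we assume that $\lambda_c$ is a regular value of $\lambda q$, which is no restriction if $\lambda=\infty$. It follows that the conclusion of van Ginkel and Redig holds exactly when $N\epsilon^d\to\infty$ (corollary~\ref{sharp}). The grids need not be connected, and we assume no curvature bound.

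Several related results are known. \cite{Jara} and \cite{Fag10} reduce the hydrodynamic limit of the SEP to homogenization of a single random walk. \cite{Fag22} carries this out for stationary ergodic point processes in $\R^d$. For Poisson clouds of constant intensity in Euclidean space, \cite{BC} prove $\Gamma$-convergence of the energies in the plane, and \cite{AV1,AV2} prove quantitative homogenization at every fixed supercritical intensity. The latter authors remark that their method should adapt to manifolds. On manifolds, \cite{GGHS} prove spectral convergence when $N\epsilon^d$ exceeds a power of $\log N$, which supplies the essential one-particle input in that range. \cite{DGM} study the geometry of the giant component on a manifold by comparison with flat Poisson processes. To our knowledge the limit was not known for degrees that diverge below the connectivity threshold, nor for bounded degrees on a manifold, nor for densities that cross the percolation threshold. We do not obtain rates, and we do not treat the infinite reference measures, measurable kernels or principal bundles of \cite{JRV}.

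The main difficulty is that a grid on a manifold is not stationary. It converges locally to a flat Poisson grid, but that does not bound its conductivity from below: deleting a vanishing fraction of the edges can cut it into microscopic pieces. In section~\ref{flat} we therefore express the flat conductivity through an event in a bounded region, namely a resistance bound for a long tube with an asymptotically sharp constant. In section~\ref{grids} we transfer this event to the manifold, control the places where it fails, and deduce convergence of the Dirichlet forms. In section~\ref{sep} we show that this convergence is necessary and sufficient for the hydrodynamic limit, and we obtain the main result. Two lemmas on $\Z^d$ are proved in the appendix.

\section{The effective conductivity of a flat Poisson grid}\label{flat}

Throughout, $d\ge2$ and $k:[0,\infty)\to[0,\infty)$ is bounded, continuous and positive on $[0,1)$, and zero on $[1,\infty)$. Examples are $(1-x)_+$ and $\mathbf 1_{[0,1)}$. We view a locally finite set $\omega\subset\R^d$ as a graph by joining points at distance less than $1$. For a cube $Q$, let $\cC(Q)$ be the largest component of $\omega\cap Q$, with ties broken lexicographically. Let $\cC_\infty$ be the union of the infinite components of $\omega$.

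\subsection{The cell problem}
\head{The Poisson grid}
Let $\omega$ be a Poisson process of intensity $s$, and put $\omega^0=\omega\cup\{0\}$ and $\omega^{0,y}=\omega\cup\{0,y\}$. Let $\theta_R(s)$ be the probability that $0$ is connected in $\omega^0$ to a point of norm larger than $R$. Set $\theta=\inf_R\theta_R$, $\theta(\infty)=1$ and $\lambda_c=\inf\{s:\theta(s)>0\}\in(0,\infty)$. Besides the Mecke formula we use two standard facts.
\begin{itemize}
\item[(P)] If $s>\lambda_c$, then $L^{-d}|\cC([0,L)^d)|\to s\theta(s)$ in probability, and the size of the second largest component of $\omega\cap[0,L)^d$ divided by $L^d$ tends to $0$ in probability (\citealp[Theorem 10.9]{Pen}; see also \citealp{PP}).
\item[(E)] (Ergodic theorem.) If $\E|b(\omega^0)|<\infty$, then almost surely
$L^{-d}\sum_{x\in\omega}\phi(x/L)b(\omega-x)\to s\,\E b(\omega^0)\int\phi$
for all $\phi\in C_c(\R^d)$ and all indicators of boxes.
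\end{itemize}
Applying (E) to the event that the component of $0$ is finite with at least $R$ points, and letting $R\to\infty$, gives the following.
\begin{itemize}
\item[(F)] Almost surely, for every box $T$ and all $R_L\to\infty$, only $o(L^d)$ points of $LT$ lie in finite components with at least $R_L$ points.
\end{itemize}

\head{The conductivity}
Let $H$ be the Hilbert space of functions $\xi(\omega,y)$ with norm
\[
\|\xi\|_s^2=\frac12\int k(|y|)\,\E_s\big[\xi(\omega^{0,y},y)^2\big]\dd y .
\]
We call $f(\omega)$ local if it is bounded, measurable and depends only on the points in a fixed ball. Put $Df(\omega,y)=f(\omega-y)-f(\omega)$. The effective conductivity is given by the usual formula
\[
\sigma(s)=\inf_{f\text{ local}}\|y_1+Df\|_s^2,\qquad \sigma(\infty)=\kappa:=\frac1{2d}\int k(|y|)|y|^2\dd y=\|y_1\|_s^2 .
\]
We call $\xi$ antisymmetric if $\xi(\omega-y,-y)=-\xi(\omega,y)$. Both $y_1$ and $Df$ are. For antisymmetric $\xi\in H$ and $s>0$, stationarity and the Mecke formula give
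\begin{equation}\label{ibp}
\langle\xi,Df\rangle_s=-\frac1s\,\E\Big[f(\omega^0)\sum_{y\in\omega}k(|y|)\xi(\omega^0,y)\Big].
\end{equation}

\begin{lemma}\label{sigma}
On $[0,\infty)$ the functions $\theta$ and $\sigma$ are non-decreasing and upper semicontinuous, with $\theta<1$ and $\sigma<\kappa$. If $\theta(s)=0$, then $\sigma(s)=0$.
\end{lemma}
\begin{proof}
Both are infima of continuous functions. Clearly $\theta$ is monotone, and $\theta<1$ because $0$ can be isolated. Let $s<s'$ and let $\omega'$ be an independent Poisson process of intensity $s'-s$. For local $f$ put $\bar f(\omega)=\E'f(\omega\cup\omega')$. Stationarity of $\omega'$ and Jensen's inequality give $\|y_1+D\bar f\|_s\le\|y_1+Df\|_{s'}$, so $\sigma$ is monotone.

If $f$ is the sign of $\sum_{y\in\omega}k(|y|)y_1$ and $s>0$, then $\langle y_1,Df\rangle_s<0$ by \eqref{ibp}. A small multiple of $f$ shows that $\sigma(s)<\kappa$.

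Finally let $f_R$ be the first coordinate of the barycentre of the component of $0$ if that component has diameter at most $R$, and $0$ otherwise. For $|y|<1$, the function $y_1+Df_R$ equals $0$ in the first case and $y_1$ in the second. If $\theta(s)=0$, then $\omega^{0,y}$ has no infinite component, so $\|y_1+Df_R\|_s\to0$.
\end{proof}

\subsection{Coarse graining}
\head{Good and bad sites}
Let $B\subset\R^d$ be a bounded open box, let $h\to0$ along a sequence, and put $\Lambda_h=\{z\in\Z^d:hz\in B\}$. Suppose that each site of $\Lambda_h$ is either good or bad. Two sites are $*$-adjacent if their $\ell^\infty$-distance is $1$. Let $K(z)$ be the $*$-connected cluster of bad sites containing $z$, which is empty if $z$ is not bad. We say that the bad sites are \emph{$\delta$-sparse} if
\[
\limsup_{h\to0}h^d\sum_{z\in\Lambda_h}|K(z)|^d\phi(hz)\le\delta\int_B\phi\qquad\text{for all }0\le\phi\in C(\bar B).
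\]
It is enough to check this for $\phi=1$ and a countable dense family. We will use the next two lemmas both in flat space and on the manifold. Their proofs are in the appendix. The second is a qualitative relative of the coarsened functions of \cite{AD}.

\begin{lemma}\label{sparse}
For all $r,\delta>0$ there is $\beta=\beta(d,r,\delta)>0$ with the following property. Suppose that each site is bad with probability at most $\beta$, and that the states in any two sets at $\ell^\infty$-distance larger than $r$ are independent. Then for $0\le\phi\in C(\bar B)$ and all $\alpha,j>0$,
\[
\p\Big(h^d\sum_z|K(z)|^d\phi(hz)>\delta\int_B\phi+\alpha\Big)=O(h^j).
\]
\end{lemma}

\begin{lemma}\label{fill}
Suppose that the bad sites are $\delta$-sparse. Let $A_h$ be uniformly bounded functions on the good sites such that the measures
\[
\gamma_i^h=h^{d-2}\sum_{z:\ z,z+e_i\text{ good}}\big(A_h(z+e_i)-A_h(z)\big)^2\delta_{hz}
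\]
converge weakly to finite measures $\gamma_i$, and put $\gamma=\sum_i\gamma_i$. Along a subsequence there are $v\in H^1(B)$ and sets $\Lambda_h'$ of good sites such that:
\begin{itemize}
\item[(a)] for compact $S\subset B$ there is $c>0$ such that, for small $h$, each $z\in\Lambda'_h$ with $hz\in S$ starts a nearest neighbour path of good sites of diameter at least $c/h$;
\item[(b)] $\liminf h^d\sum_{z\in\Lambda_h'}F(hz,A_h(z))\ge(1-\delta)\int_BF(x,v(x))\dd x$ for $0\le F\in C_c(B\times\R)$;
\item[(c)] $\|\partial_iv\|_{L^2(O)}\le\gamma_i(O)^{1/2}+C_d(\delta\gamma(O))^{1/2}$ for all open $O\subset B$.
\end{itemize}
\end{lemma}

\head{Functions of bounded energy}
For $O\subset\R^d$ write
\[
E(u;O)=\frac1{2s^2}\sum_{x,y\in\omega\cap O}k(|x-y|)(u(y)-u(x))^2 .
\]
The next lemma is a form of the known homogenization result for flat Poisson grids. We include a proof of the version we need. Its last step is Tartar's method of oscillating test functions, in the spirit of \cite{ZP}.

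\begin{lemma}\label{flatcomp}
Let $\lambda_c<s<\infty$ and let $T$ be a bounded open box. Then $\sigma(s)>0$, and almost surely the following holds. Let $L\to\infty$ along any sequence of integers and let $u_L:\omega\cap LT\to\R$ be uniformly bounded, with $E_*:=\limsup L^{2-d}E(u_L;LT)<\infty$. Then along a subsequence
\begin{equation}\label{young}
L^{-d}\sum_{x\in\cC_\infty\cap LT}\delta_{(x/L,u_L(x))}\longrightarrow s\theta(s)\,\mathbf 1_T\,\dd x\,\delta_{v(x)}
\end{equation}
weakly, where $v\in H^1(T)$ satisfies $\sigma(s)\|\partial_iv\|_{L^2(T)}^2\le E_*$ for each $i$.
\end{lemma}
\begin{proof}
\emph{Compactness.} Let $\delta\in\{1/5,1/6,\dots\}$. Put $Q_z=\ell(z+[0,1)^d)$ and $Q_z^*=\bigcup_{|z'-z|_\infty\le1}Q_{z'}$. Call $z$ good if $|\cC(Q_z)|\ge(1-\delta)s\theta(s)\ell^d$ and
\[
(u(x)-u(y))^2\le R\,E(u;Q_z^*)\qquad\text{for all $u$ and all }x,y\in\bigcup_{|z'-z|_\infty\le1}\cC(Q_{z'}).
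\]
By (P), with probability tending to $1$ as $\ell\to\infty$ these $3^d$ sets lie in one component of $\omega\cap Q_z^*$, and then the inequality holds for some finite $R$. So we can fix $\ell$ and then $R$ such that lemma~\ref{sparse} applies with $r=2$. Let $h=\ell/L$. By Borel--Cantelli, almost surely the bad sites are $\delta$-sparse in every rational box $B$ with $\bar B\subset T$.

Pass to a subsequence along which the left side of \eqref{young} converges to a measure $\Pi$. By (E) its first marginal is $s\theta(s)\mathbf 1_T\dd x$. For good $z$ let $A_h(z)$ be one of the values of $u_L$ on $\cC(Q_z)$. Along a further subsequence lemma~\ref{fill} applies, with $\gamma(B)\le d3^dR\ell^{d-2}E_*$, and gives a function $v_{\delta,B}$. Moreover
\[
h^d\sum_{z\text{ good}}\max_{\cC(Q_z)}(u_L-A_h(z))^2=O(L^{-2}).
\]
The sets $\cC(Q_z)$ of adjacent good sites are connected to each other. So by (a) and (F), all but $o(L^d)$ of the points in the sets $\cC(Q_z)$ with $z\in\Lambda_h'$ and $hz\in S$ belong to $\cC_\infty$. Now (b) yields
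\[
\Pi\ge(1-\delta)^2s\theta(s)\,\mathbf 1_B\,\dd x\,\delta_{v_{\delta,B}(x)} .
\]
Since $(1-\delta)^2>1/2$, all the $v_{\delta,B}$ are restrictions of one function $v$. Letting $\delta\to0$ gives \eqref{young}. Property (c) for $\delta=1/5$ gives $\|\nabla v\|^2_{L^2(T)}\le CE_*$, where $C$ depends only on $s,d,k$.

\emph{Positivity.} Apply this to $u_L(x)=(x_1+f(\omega-x))/L$ with $f$ local and $T=(0,1)^d$. Here $v=x_1$, and $E_*\le\|y_1+Df\|_s^2$ by (E) and the Mecke formula. Hence $\sigma(s)\ge1/C$.

\emph{The sharp constant.} By symmetry we may take $i=1$. Let $J$ be the element of least norm in the closure of $\{y_1+Df\}$. It is antisymmetric and orthogonal to all $Df$, and $\|J\|_s^2=\langle J,y_1\rangle_s=\sigma(s)$. It is invariant under reflection of a coordinate $i\ne1$, so $\langle J,y_i\rangle_s=0$ for $i\neq 1$.

For $x,y\in\omega$ write $J_{xy}=J(\omega-x,y-x)$ and $k_{xy}=k(|x-y|)$, with $J_{xx}=0$. By \eqref{ibp}, almost surely $\sum_yk_{xy}J_{xy}=0$ for all $x\in\omega$. As an almost everywhere limit of fields $y_1+Df$, the field $J$ also sums to zero along cycles. On a finite component it is therefore the gradient of a harmonic function, so it vanishes there. Thus
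\[
j(x)=\frac1{2s^2}\sum_yk_{xy}J_{xy}(y-x)
\]
vanishes off $\cC_\infty$, and its mean per unit volume is $\sigma(s)e_1$.

Let $\psi\in C_c^\infty(T)$ and $\psi_L=\psi(\cdot/L)$. Since $J$ is antisymmetric and divergence free,
\begin{align*}
I_L&:=\frac1{2s^2}\sum_{x,y}k_{xy}J_{xy}(u_L(y)-u_L(x))\frac{\psi_L(x)+\psi_L(y)}2\\
&=-\frac1{2s^2}\sum_{x,y}u_L(x)k_{xy}J_{xy}(\psi_L(y)-\psi_L(x))
=-\frac1L\sum_xu_L(x)\nabla\psi(x/L)\cdot j(x)+O(L^{d-2}).
\end{align*}
We claim that $L^{1-d}I_L\to-\sigma(s)\int v\,\partial_1\psi$. If $u_L$ is replaced in the last sum by $\phi(\cdot/L)$ with $\phi\in C(\bar T)$, then (E) gives the limit $-\sigma(s)\int\phi\,\partial_1\psi$. By \eqref{young} and (E), for every $b>0$ the limit superior of the error is at most
\[
Cb\|v-\phi\|_{L^1(T)}+C\,\E\big[|j(0)|\mathbf 1_{|j(0)|>b}\big],
\]
with $j(0)$ computed in $\omega^0$. Choosing $b$ and then $\phi$ proves the claim. On the other hand, Cauchy--Schwarz and (E) give $\limsup(L^{1-d}I_L)^2\le E_*\sigma(s)\|\psi\|_2^2$. As $\psi$ is arbitrary, $\sigma(s)\|\partial_1v\|_2^2\le E_*$.
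\end{proof}

\subsection{Resistance of a tube}
Fix an integer $m\ge1$ and a direction $i$, and put $b_m=(\sqrt m+\sqrt d)^2$. For an integer $L$ let $Q=[0,L)^d$ and $Q'=Q+mLe_i$. Let $LT$ be the tube formed by the $m+1$ cubes from $Q$ to $Q'$. Write $\med_Qu$ for the lower median of $u$ on $\cC(Q)$, or $0$ if this set is empty. The inequality that we will carry over to the manifold is
\begin{equation}\label{tube}
\sigma\,L^{d-2}\big(\med_{Q'}u-\med_Qu\big)^2\le b_m\,E(u;LT)\qquad\text{for all }u .
\end{equation}
Medians are convenient because they allow truncation. If \eqref{tube} fails and both components are non-empty, an affine change of $u$ followed by truncation gives a function with
\begin{equation}\label{counter}
0\le u\le1,\quad u=0\text{ on half of }\cC(Q),\quad u=1\text{ on half of }\cC(Q'),\quad L^{2-d}E(u;LT)\le\sigma/b_m .
\end{equation}
Here and below ``half'' means at least half. The continuum version of \eqref{counter} is impossible.

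\begin{lemma}\label{cont}
No $v\in H^1(T)$ equals $0$ on half of the first unit cube of $T$, equals $1$ on half of the last one, and satisfies $\|\partial_jv\|_2^2\le1/b_m$ for all $j$.
\end{lemma}
\begin{proof}
The averages of $v$ over the two cubes differ by $\int_T\chi\,\partial_iv$, where $0\le\chi\le1$ and $\int_T\chi=m$. This is at most $\sqrt m\|\partial_iv\|_2$. By the Poincar\'e inequality on the unit cube, the averages are within $(\sqrt2/\pi)\|\nabla v\|_2$ of $0$ and $1$ respectively. This would give $1\le(\sqrt m+2\sqrt{2d}/\pi)/\sqrt{b_m}<1$.
\end{proof}

\begin{prop}\label{tubefin}
If $\lambda_c<s<\infty$, then \eqref{tube} holds with $\sigma=\sigma(s)$ with probability tending to $1$ as $L\to\infty$.
\end{prop}
\begin{proof}
Suppose it fails with probability at least $c>0$ along a sequence of $L$. Along a subsequence the convergence in (P) is almost sure for $Q$ and $Q'$, and with positive probability there are functions $u_L$ as in \eqref{counter} for infinitely many $L$. By (F), the sets $\cC(Q)$ and $\cC(Q')$ eventually lie in $\cC_\infty$. Take $v$ from lemma~\ref{flatcomp}. The portmanteau theorem for closed sets, applied to \eqref{young}, shows that $v=0$ on half of the first cube and $v=1$ on half of the last. This contradicts lemma~\ref{cont}.
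\end{proof}

\head{Diverging intensity}
For large intensities we need a deterministic version. Call $\omega$ \emph{$(n,s)$-even} if each cube of the grid $n^{-1}\Z^d$ in $LT$ contains between $(1-1/n)sn^{-d}$ and $(1+1/n)sn^{-d}$ points. In this definition we also allow the graph and the energy $E$ to be defined through any distance that differs from the Euclidean one by at most $1/n$ on $LT$.

We use the following result of \citet[Theorem 1.2]{Ponce}. Let $\varrho_L\ge0$ be radial probability densities that concentrate at $0$. Let $v_L$ be bounded in $L^2(T)$ with $\iint_{T\times T}\varrho_L(x-y)|x-y|^{-2}(v_L(x)-v_L(y))^2\le b/d$. Then $(v_L)$ is relatively compact in $L^2(T)$, and every limit point $v$ lies in $H^1(T)$ with $\|\nabla v\|_2^2\le b$.

\begin{prop}\label{tubeinf}
If $L$ is large enough and then $n$ is large enough, there is $R<\infty$ such that for all $s>0$ every $(n,s)$-even set has the following properties. The graph $\omega\cap Q$ is connected, \eqref{tube} holds with $\sigma=\kappa$, and
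\begin{equation}\label{poinc}
\avg_{\cC(Q)}\,(u-\med_Qu)^2\le R\,E(u;Q)\qquad\text{for all }u .
\end{equation}
\end{prop}
\begin{proof}
For large $n$, points in equal or adjacent small cubes are joined with weight at least $\min_{[0,1/2]}k>0$. So $\omega\cap Q$ and $\omega\cap Q'$ are connected. Join $x,y\in\omega\cap Q$ by a chain of at most $dnL$ small cubes and average over the intermediate points. This gives $\avg_{x,y}(u(x)-u(y))^2\le C(n,L)E(u;Q)$. For each $x$, half of the values $u(y)$ lie on the other side of the median, so \eqref{poinc} follows.

Suppose that for some $L$ the inequality \eqref{tube} fails for infinitely many $n$, and take $u_n$ as in \eqref{counter}. A subsequence of $(s_nL^d)^{-1}\sum_x\delta_{(x/L,u_n(x))}$ converges to $\dd x\,\Pi^L_x$, where the $\Pi_x^L$, $x\in T$, are probability measures on $[0,1]$. Let $v_L(x)$ and $V_L(x)$ be their means and variances. Approximating $k$ from below by continuous functions gives
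\[
\frac{L^{d+2}}2\iint_{T\times T}k(L|x-y|)\big[(v_L(x)-v_L(y))^2+V_L(x)+V_L(y)\big]\dd x\,\dd y\le\frac\kappa{b_m}.
\]
In particular $\int_TV_L=O(L^{-2})$. If this happens for infinitely many $L$, apply Ponce's theorem with $\varrho_L(z)=L^{d+2}|z|^2k(L|z|)/(2d\kappa)$. Along a subsequence $v_L\to v$ in $L^2$ with $\|\nabla v\|_2^2\le1/b_m$, and so $\dd x\,\Pi_x^L\to\dd x\,\delta_{v(x)}$. Using the portmanteau theorem in both limits, $v=0$ on half of the first cube and $v=1$ on half of the last. This contradicts lemma~\ref{cont}.
\end{proof}

\section{Grids that approximate in energy}\label{grids}

Let $(M,g)$ be a complete connected $d$-dimensional Riemannian manifold without boundary, with distance $d_M$ and volume measure $V$. A grid is a finite set $G_N\subset M$ with symmetric rates $c^N(x,y)\ge0$, which include the rescaling of time. Put $\mu^N=\frac1N\sum_{x\in G_N}\delta_x$, write $\langle\cdot,\cdot\rangle_N$ and $\|\cdot\|_N$ for the inner product and norm of $L^2(\mu^N)$, and define
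\[
\Delta_Nu(x)=\sum_yc^N(x,y)(u(y)-u(x)),\qquad
\cE_N(u;O)=\frac1{2N}\sum_{x,y\in G_N\cap O}c^N(x,y)(u(y)-u(x))^2 .
\]
Then $\cE_N(u):=\cE_N(u;M)=\langle u,-\Delta_Nu\rangle_N$.

A \emph{limit pair} $(\mu,\cE)$ consists of a finite measure $\mu$ on $M$ and a Dirichlet form $\cE$ on $L^2(\mu)$ whose domain contains $C_c^\infty(M)$ as a dense subspace for the form norm. We set $\cE=\infty$ off the domain, and write $\cL$ and $P_t$ for the generator and the semigroup. The following is a variant of the convergence of \cite{Mosco} and \cite{KS}.

\begin{defi}\label{def}
The grids \emph{approximate $(\mu,\cE)$ in energy} if $\mu^N\to\mu$ weakly and:
\begin{itemize}
\item[(L)] if along some subsequence the functions $u_N$ are uniformly bounded and $u_N\mu^N\to u\mu$ weakly, then $\cE(u)\le\liminf\cE_N(u_N)$ along it;
\item[(U)] for each $\phi\in C_c^\infty(M)$ there are $\phi_N$ with $\|\phi_N-\phi\|_N\to0$ and $\limsup\cE_N(\phi_N)\le\cE(\phi)$.
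\end{itemize}
\end{defi}

\begin{rmk}[Comparison with uniformly approximating grids]\label{comp}
Let $M$ be compact and $|G_N|=N$. The hypothesis of \cite{GR} is that $\|\Delta_N\phi-C\Delta_M\phi\|_{L^1(\mu^N)}\to0$ for smooth $\phi$. Since $\int\Delta_N\phi\,\dd\mu^N=0$, each limit of $\mu^N$ annihilates all $\Delta_M\phi$, so it is the normalized volume $\bar V$. With $\cE(u)=C\int|\nabla u|^2\dd\bar V$, condition (U) holds for $\phi_N=\phi$. Condition (L) follows from $\cE_N(u_N)\ge-2\langle u_N,\Delta_N\phi\rangle_N-\cE_N(\phi)$ by taking the limit and then the supremum over $\phi$. So uniformly approximating grids approximate in energy.
\end{rmk}

\subsection{Model and motivation}\label{model}
\head{Model}
Let $q>0$ be a continuous probability density on $M$. Let $p_1,p_2,\dots$ be independent with law $qV$, and put $G_N=\{p_1,\dots,p_N\}$. Let $\epsilon=\epsilon_N\to0$ be deterministic and set
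\[
c^N(x,y)=\frac{w(x,y)}{N\epsilon^{d+2}}\,k\Big(\frac{d_M(x,y)}\epsilon\Big).
\]
Here $w>0$ is continuous and symmetric with $\int w(x,x)q(x)^2\dd V<\infty$. The weights of \cite{GR} correspond to $w=1$, and those of \cite{JRV} to $w(x,y)=(q(x)q(y))^{-1/2}$. We assume that $N\epsilon^d\to\lambda\in[0,\infty]$ and that
\begin{itemize}
\item[(R)] near each point of $\Sigma=\{\lambda q=\lambda_c\}$, the function $q$ is $C^1$ with non-zero gradient.
\end{itemize}
This condition is empty if $\lambda\in\{0,\infty\}$. For smooth $q$ it holds for almost every $\lambda$, by Sard's theorem. It implies $V(\Sigma)=0$.

\head{Mobile and frozen points}
A particle cannot leave its connected component, so small components do not contribute to macroscopic transport. We call a point of $G_N$ \emph{mobile} if its component has diameter at least $\sqrt\epsilon$ in $M$, and \emph{frozen} otherwise. The mobile points form a grid $G_N^\mob$ with measure $\mu^N_\mob$, still normalized by $1/N$. Near $x$ the grid resembles a Poisson grid of intensity $\lambda q(x)$. This suggests the definitions
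\[
U=\{\lambda q>\lambda_c\},\qquad\mu=q\,\theta(\lambda q)V,\qquad a(x)=w(x,x)q(x)^2\sigma(\lambda q(x)),
\]
\begin{equation}\label{form}
\cE(u)=\int_Ua|\nabla u|^2\dd V\quad\text{with domain }\{u\in L^2(\mu)\cap H^1_{\rm loc}(U):\cE(u)<\infty\}.
\end{equation}
By lemmas~\ref{sigma} and~\ref{flatcomp}, the functions $a$ and $q\theta(\lambda q)$ are upper semicontinuous, vanish almost everywhere off $U$, and are bounded above and below by positive constants on compact subsets of $U$. In particular $\cE$ is a Dirichlet form. The rest of this section proves the following.

\begin{thm}\label{energy}
The pair $(\mu,\cE)$ is a limit pair, and almost surely the grids $G_N^\mob$ approximate it in energy.
\end{thm}

We start with the first claim. It requires no information on how $\sigma$ behaves near $\lambda_c$ other than monotonicity.

\begin{lemma}\label{core}
The space $C_c^\infty(M)$ is dense in the domain of $\cE$.
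\end{lemma}
\begin{proof}
By truncation it suffices to approximate a bounded $u$. By completeness there are compactly supported cut-offs $\chi_n\uparrow1$ with $|\nabla\chi_n|\le1/n$. Since $\int a\,\dd V<\infty$, we may therefore assume that $u$ vanishes outside a compact set $S\subset M$. Extend $u$ by zero off $U$ and let $S'$ be a compact neighbourhood of $S$.

By (R) and a partition of unity, there is a smooth vector field $Y$, compactly supported in the open set where $q$ is $C^1$, with $Yq\ge0$ everywhere and $Yq>0$ on $\Sigma\cap S'$. For $\tau>0$ its flow satisfies $q\circ\Phi_\tau\ge q$ and $\Phi_\tau(\bar U\cap S')\subset U$. For small $\tau>0$ the function $u_\tau=u\circ\Phi_\tau$ is thus supported in $S'$ and is $H^1$ near every point of $\bar U$. By mollification it lies in the closure of $C_c^\infty(M)$.

Monotonicity of $\sigma$ gives $a\le C\,a\circ\Phi_\tau$ on $S'$, so $\cE(u_\tau)\le C'\cE(u)$ uniformly in small $\tau$. Also $u_\tau\to u$ in $L^2(\mu)$. Hence $u_\tau\to u$ weakly in the domain. Since a closed subspace is weakly closed, we are done.
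\end{proof}

\subsection{Replacing the grid by a flat Poisson grid}
\head{Poissonization}
Let $\cP_N$ be a Poisson process with intensity $NqV$. Conditioned on having $N$ points, which has probability at least $c/\sqrt N$, it has the law of $G_N$. So events that have probability $O(N^{-2})$ for $\cP_N$ almost surely occur only finitely often for $G_N$.

In a chart write $\tilde q=q\sqrt{\det g}$, and let $x_N\to x$. If $\lambda<\infty$, then on bounded sets $(\cP_N-x_N)/\epsilon$ converges in total variation to a Poisson process of intensity $\lambda\tilde q(x)$, because the intensities converge uniformly. Also $\epsilon^{-1}d_M(x_N+\epsilon y,x_N+\epsilon y')\to|y-y'|_{g(x)}$ locally uniformly. Almost surely no two points of the limit process are at distance exactly $1$. So we can couple in such a way that, with probability tending to $1$, the points and the graphs agree on a given bounded set, while the ratios of the corresponding values of $k$ tend to $1$. We refer to this as \emph{local convergence}.

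\begin{lemma}\label{lln}
Put $r=\max(\epsilon,N^{-1/d})$. Suppose that $\Psi_N(x,X)$ vanishes for $x$ outside a fixed compact set, depends only on $x$ and $X\cap B(x,R\epsilon)$, and satisfies $|\Psi_N(x,X)|\le C|X\cap B(x,R\epsilon)|/(Nr^d)$ for $x\in X$. Then almost surely, along the $N$ with $r^d\le N^{-1/3}$,
\[
\frac1N\sum_{x\in G_N}\Psi_N(x,G_N)-\int\E\,\Psi_N(x,\cP_N\cup\{x\})\,q(x)V(\dd x)\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
The integral is the mean of the corresponding sum for $\cP_N$. Partition the compact set into the $O(r^{-d})$ Voronoi cells of a maximal $r$-separated subset. Since $Nr^d\ge1$, the contribution of a cell is $O(r^d)$ in every $L^j$. The contributions have a dependency graph of bounded degree. So the expansion of the $2j$-th central moment has $O(r^{-dj})$ non-zero terms, each of size $O(r^{2dj})$, and this moment is $O(N^{-j/3})$. Take $j=6$ and apply Markov's inequality.
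\end{proof}

Let $\lambda<\infty$ and $0\le\phi\in C_c(M)$. Apply the lemma to $\phi(x)$ times the indicator that $x$ is connected to a point at distance more than $R\epsilon$. By local convergence the sum tends to $\int\phi\,q\theta_R(\lambda q)\dd V$. For large $N$ it counts every mobile point. Letting $R\to\infty$ and using countably many $\phi$, we see that almost surely
\begin{equation}\label{mass}
\text{every weak limit point of $\mu^N_\mob$ is at most }q\,\theta(\lambda q)V .
\end{equation}
For $\lambda=\infty$ this follows from $\mu^N_\mob\le\mu^N\to qV$, which also gives tightness for every $\lambda$. We did not use (R) here.

\head{The upper bound}
We correct a smooth function on small balls by near-minimizers of the cell problem.

\begin{prop}\label{upper}
Almost surely the grids $G_N^\mob$ satisfy (U).
\end{prop}
\begin{proof}
For $\lambda=0$ we can take $\phi_N=0$ by \eqref{mass}, so let $\lambda>0$. Fix $\phi\in C_c^\infty(M)$ and $\delta>0$. We construct $\phi_N$ on all of $G_N$ such that $\|\phi_N-\phi\|_\infty\to0$ and, almost surely, $\limsup\cE_N(\phi_N)\le\cE(\phi)+C_\phi\delta$. This suffices. Indeed, restriction to $G_N^\mob$ does not increase the energy, and we can diagonalize over countably many $\delta$ and a countable family of $\phi$ that is dense in $C^1_c(M)$.

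Let $\lambda=\infty$ and take $\phi_N=\phi$. A Taylor expansion in normal coordinates shows that the mean energy tends to $\kappa\int w(x,x)q^2|\nabla\phi|^2\dd V=\cE(\phi)$, both for $\cP_N$ and for $G_N$. Along the $N$ with $\epsilon^d\le N^{-1/3}$ we use lemma~\ref{lln} with
\begin{equation}\label{psi}
\Psi_N(x,X)=\frac12\sum_{y\in X}c^N(x,y)(\phi_N(y)-\phi_N(x))^2 .
\end{equation}
For the other $N$, moving one point changes $\cE_N(\phi)$ by at most $C/(N\epsilon^d)\le CN^{-2/3}$. By McDiarmid's inequality a fixed deviation from the mean then has probability at most $2\exp(-cN^{1/3})$, which is summable.

Now let $0<\lambda<\infty$ and $O=\{\nabla\phi\ne0\}$. Let $x_0\in O$ be a Lebesgue point of $a|\nabla\phi|^2$, and take normal coordinates at $x_0$ in which $\nabla\phi(x_0)=be_1$. Choose a local $f$ with
\[
w(x_0,x_0)q(x_0)^2b^2\|y_1+Df\|^2_{\lambda q(x_0)}<a(x_0)b^2+\delta .
\]
For a small ball $B$ around $x_0$ and $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, put
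\[
\phi_N(x)=\phi(x)+\epsilon b\chi(x)f\big((G_N-x)/\epsilon\big).
\]
Its increments along edges are $O(\epsilon)$, so lemma~\ref{lln} applies to \eqref{psi}. By the Mecke formula and local convergence, the energy converges almost surely to $\int W\dd V$, where $W=\kappa w(x,x)q^2|\nabla\phi|^2$ outside $B$ and
\[
W(x)=\frac12w(x,x)q(x)\tilde q(x)\int k(|y|_{g(x)})\,\E_{\lambda\tilde q(x)}\Big[\big(\dd\phi_x(y)+b\chi(x)Df(\omega^{0,y},y)\big)^2\Big]\dd y
\]
in $B$. This is bounded uniformly in $\chi$. With $\chi$ replaced by $1$ it is continuous in $x$, and smaller than $a(x_0)b^2+\delta$ at $x_0$. So for every small enough $B$ there is a $\chi$ with $\int_BW\dd V\le\int_B(a|\nabla\phi|^2+2\delta)\dd V$.

By Vitali's covering theorem, finitely many disjoint balls of this kind cover $O$ up to a set of volume $\delta$. Making the correction in each of them gives the required $\phi_N$.
\end{proof}

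\subsection{Convergence result}
\head{Choosing suitable charts}
Fix $\delta\in\{1/10,1/11,\dots\}$ and choose $m$ with $(m+1)b_m/m^2\le1+\delta$. Fix $x_0\in U$ and a unit vector $e\in T_{x_0}M$, and take normal coordinates at $x_0$ with $\partial_1=e$ there. Put $a_0=a(x_0)$ and $\mu_0=q(x_0)\theta(\lambda q(x_0))$.

For constants $L$ and $R$ let $h=L\epsilon$ and $Q_z=h(z+[0,1)^d)$. Let $\cC_z$ be the largest component of $G_N\cap Q_z$, and let $\med_zu$ be the lower median of $u$ on it. Call $z$ \emph{regular} if for all $u$, all $i$ and $j\in\{1,m\}$,
\begin{align}
|\cC_z|&\ge(1-\delta)\mu_0Nh^d,\label{g1}\\
a_0h^{d-2}(\med_{z+je_i}u-\med_zu)^2&\le(1+\delta)b_j\,\cE_N(u;Q_z\cup\dots\cup Q_{z+je_i}),\label{g2}\\
h^{d-2}\avg_{\cC_z}\,(u-\med_zu)^2&\le R\,\cE_N(u;Q_z).\label{g3}
\end{align}
Call $z$ \emph{good} if all $z'$ with $|z'-z|_\infty\le m$ are regular.

\begin{lemma}\label{good}
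There are $L$ and $R$ such that for every small enough open cube $B$ centred at $x_0$, almost surely the bad sites are $\delta$-sparse in $B$.
\end{lemma}
\begin{proof}
We first work with $\cP_N$, for which the states are independent at distance larger than $3m$. Let $\beta=\beta(d,3m,\delta)$ and $s_N=N\epsilon^dq(x_0)$. Since $N^{-2}\epsilon^{-d-2}=q(x_0)^2\epsilon^{d-2}s_N^{-2}$, conditions \eqref{g2} and \eqref{g3} are rescaled forms of \eqref{tube} and \eqref{poinc}, the first with a spare factor $1+\delta$.

Let $\lambda<\infty$ and $s=\lambda q(x_0)>\lambda_c$. For the flat Poisson grid, consider the event that at each of the $(2m+1)^d$ relevant cubes the largest component has at least $(1-\delta/2)s\theta(s)L^d$ points and the inequalities \eqref{tube} and \eqref{poinc} hold. Inequality \eqref{poinc} holds with a finite random constant, since $\cC(Q)$ is finite and connected. So by (P) and proposition~\ref{tubefin}, we can fix $L$ and then the constant in \eqref{poinc} such that this event has probability larger than $1-\beta$. For suitable $R$, local convergence now gives $\limsup\p(z_N\text{ is bad})<\beta$ along any sequence with $N\to\infty$ and $hz_N\to x_0$. Hence, if $B$ is small and $N$ is large, each site of $\Lambda_h$ is bad with probability at most $\beta$. Since $h\asymp N^{-1/d}$, lemma~\ref{sparse} and Poissonization finish this case.

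Let $\lambda=\infty$. Take $L$ and $n\ge1/\delta$ as in proposition~\ref{tubeinf}, for both tube lengths and all directions. If $B$ is small, then near $\bar B$ we have $|\tilde q/q(x_0)-1|\le1/(2n)$ and $w\ge w(x_0,x_0)/(1+\delta)$, and the rescaled distance is within $1/n$ of the Euclidean one on each tube. For suitable $R$, a site is then good as soon as the rescaled points are $(n,s_N)$-even in all the tubes involved. By Chernoff's bound a site is bad with probability at most $C\exp(-cN\epsilon^d)\to0$. Along the $N$ with $\epsilon^d\le N^{-1/3}$ we conclude by lemma~\ref{sparse} as before. For the other $N$, the probability that any site is bad is at most $CN^{1/3}\exp(-cN^{2/3})$.
\end{proof}

By upper semicontinuity we may take $B$ so small that $\bar B\subset U$ and, on $B$,
\begin{equation}\label{small}
a\le(1+\delta)a_0,\qquad\frac{\dd\mu}{\dd x}\le(1+\delta)\mu_0,\qquad\frac{\dd V}{\dd x}\le1+\delta .
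\end{equation}
As $(x_0,e)$ varies, the open sets $\{(x,e'):x\in B,\ |e'-\partial_1|_{g(x)}<\delta\}$ cover the unit tangent bundle of $U$. For each $\delta$ we select a countable subcover and call its charts the $\delta$-charts. From now on we fix a sample for which \eqref{mass} holds, $\mu^N\to qV$, and the conclusion of lemma~\ref{good} holds in all these charts. Almost every sample has these properties.

\head{The lower bound}
The remaining argument is deterministic. We localize by differentiating the limiting energy measure, as in the blow-up method of \cite{FM}.

\begin{prop}\label{lower}
Suppose that along a subsequence the functions $u_N:G_N^\mob\to\R$ are uniformly bounded and $\cE_N(u_N)\to E_*<\infty$. Then along a further subsequence
\[
\Pi_N:=\frac1N\sum_{x\in G_N^\mob}\delta_{(x,u_N(x))}\longrightarrow\mu(\dd x)\,\delta_{u(x)}
\]
weakly, for some $u$ with $\cE(u)\le E_*$.
\end{prop}
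\begin{proof}
Extend $u_N$ by zero to the frozen points, which costs no energy. We may assume that $\Pi_N\to\Pi$ weakly and that
\[
\nu_N:=\frac1{2N}\sum_{x,y}c^N(x,y)(u_N(y)-u_N(x))^2\delta_x\longrightarrow\nu
\]
vaguely, where $\nu(M)\le E_*$. Fix a $\delta$-chart. For good $z$ put
\[
A_h(z)=\frac1m\sum_{j=0}^{m-1}\med_{z+je_1}u_N .
\]
The increment $A_h(z+e_1)-A_h(z)$ telescopes to $(\med_{z+me_1}u_N-\med_zu_N)/m$. We bound it by \eqref{g2} with $j=m$, noting that an edge lies in at most $m+1$ of these tubes. For a general direction we use Jensen's inequality and \eqref{g2} with $j=1$. Along a subsequence the measures $\gamma_i^h$ thus converge, and by the choice of $m$ their limits satisfy
\begin{equation}\label{gamma}
a_0\gamma_1\le(1+\delta)^2\nu,\qquad a_0\gamma_i\le2(1+\delta)b_1\nu\qquad\text{on }B .
\end{equation}
Let $v\in H^1(B)$ and $\Lambda_h'$ be given by lemma~\ref{fill}.

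\emph{Identification of $\Pi$.} By \eqref{g2} and \eqref{g3},
\[
h^d\sum_{z\text{ good}}\avg_{\cC_z}\,(u_N-A_h(z))^2=O(h^2).
\]
Applying \eqref{g2} with $j=1$ to the indicator of a component shows that the sets $\cC_z$ of adjacent good sites are connected to each other. By (a), for large $N$ the points of $\cC_z$ are therefore mobile whenever $z\in\Lambda_h'$ and $hz$ lies in a given compact subset of $B$. Now (b), \eqref{g1} and \eqref{small} give
\[
\Pi\ge(1-\delta)^2\mu_0\,\mathbf 1_B\,\dd x\,\delta_{v(x)}\ge(1-3\delta)\,\mathbf 1_B\,\mu(\dd x)\,\delta_{v(x)} .
\]
By \eqref{mass} we can write $\Pi=\mu(\dd x)\Pi_x$ with sub-probability measures $\Pi_x$. For every $\delta$ the $\delta$-charts cover $U$, and $U$ carries $\mu$. So for $\mu$-almost every $x$ and every $\delta$, the measure $\Pi_x$ has an atom of mass at least $1-3\delta>1/2$. Hence $\Pi_x=\delta_{u(x)}$ for some function $u$, and $u=v$ almost everywhere in each chart. In particular $u\in H^1_{\rm loc}(U)$.

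\emph{The energy.} Insert \eqref{gamma} in (c) and let $O$ be a ball that shrinks to a point. This gives
\[
a_0(\partial_1u)^2\le(1+C_d\sqrt\delta)\frac{\dd\nu}{\dd x}\qquad\text{a.e.\ in }B,
\]
where the derivative is that of the absolutely continuous part of $\nu$. Off one null set this holds in all our charts. Let $x\in U$ lie outside that set, with $\nabla u(x)\ne0$. For each $\delta$ there is a $\delta$-chart containing $x$ in which $\partial_1$ is within $\delta$ of $\nabla u/|\nabla u|$ at $x$, so that $\partial_1u(x)\ge(1-\delta)|\nabla u(x)|$. Using \eqref{small} and letting $\delta\to0$, we get $a|\nabla u|^2\le\dd\nu/\dd V$ almost everywhere in $U$. Integration gives $\cE(u)\le\nu(M)\le E_*$.
\end{proof}

\head{Conclusion}
Taking $u_N=0$ in proposition~\ref{lower} shows that $\mu^N_\mob\to\mu$. If $u_N\mu^N_\mob\to u\mu$, then $u$ is the function produced by the proposition, so (L) holds. Together with lemma~\ref{core} and proposition~\ref{upper}, this proves theorem~\ref{energy}.\qed

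\section{Hydrodynamic limit of the SEP}\label{sep}

\subsection{Symmetric Exclusion Process}
The SEP on a grid $G_N$ is the Markov process $\eta^N_t$ on $\{0,1\}^{G_N}$ with generator
\[
F\longmapsto\frac12\sum_{x,y}c^N(x,y)\big(F(\eta^{xy})-F(\eta)\big),
\]
where $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged. Its empirical measure is $\pi^N_t=\frac1N\sum_x\eta_t^N(x)\delta_x$. Write $P^N_t=e^{t\Delta_N}$. The generator maps the function $\eta\mapsto\langle\eta,u\rangle_N$ to $\langle\eta,\Delta_Nu\rangle_N$, and the carr\'e du champ of this function is
\begin{equation}\label{cdc}
\frac1{2N^2}\sum_{x,y}c^N(x,y)(u(y)-u(x))^2(\eta(y)-\eta(x))^2\le\frac{\cE_N(u)}N .
\end{equation}

\subsection{Hydrodynamic limit}
Let $(\mu,\cE)$ be a limit pair. We say that the grids \emph{have hydrodynamic limit $(\mu,\cE)$} if the following holds for every measurable $\rho_0:M\to[0,1]$ and all initial laws. If $\pi_0^N(\phi)\to\int\phi\rho_0\,\dd\mu$ in probability for all $\phi\in C_c(M)$, then
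\[
\sup_{t\le T}\Big|\pi^N_t(\phi)-\int\phi\,P_t\rho_0\,\dd\mu\Big|\longrightarrow0\quad\text{in probability}
\]
for all $\phi\in C_c(M)$ and $T>0$. This implies convergence in probability of the trajectories in the Skorokhod topology.

\begin{thm}\label{crit}
Grids with $\mu^N\to\mu$ have hydrodynamic limit $(\mu,\cE)$ if and only if they approximate $(\mu,\cE)$ in energy.
\end{thm}

By remark~\ref{comp} this contains the hydrodynamic limit of \cite{GR}. The sufficiency is close to the criteria of \cite{Jara} and \cite{Fag10}, and the link between forms and semigroups follows \cite{Mosco} and \cite{KS}.

\head{Main result}
We now return to the random grids of section~\ref{model}.

\begin{thm}\label{main}
Let $M$ be a complete connected Riemannian manifold of dimension $d\ge2$. Let $\epsilon\to0$ with $N\epsilon^d\to\lambda\in[0,\infty]$, and assume (R). Then for almost every sample $(p_i)$ the following holds, for all initial laws of the SEP on $G_N$.

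Suppose that the restriction of $\pi_0^N$ to the mobile points converges vaguely in probability to $\rho_0\,q\theta(\lambda q)V$, and that its restriction to the frozen points converges in the same sense to a deterministic measure $\zeta$. Then for all $\phi\in C_c(M)$ and $T>0$,
\[
\sup_{t\le T}\Big|\pi_t^N(\phi)-\zeta(\phi)-\int_U\phi\,\rho_t\,q\theta(\lambda q)\dd V\Big|\longrightarrow0\quad\text{in probability.}
\]
Here $\rho_t$ is the solution of
\[
q\,\theta(\lambda q)\,\partial_t\rho=\operatorname{div}\big(w(x,x)\,q^2\sigma(\lambda q)\nabla\rho\big)\qquad\text{on }U=\{\lambda q>\lambda_c\}
\]
with initial condition $\rho_0$ and no flux through $\partial U$, in the sense that $\rho_t=P_t\rho_0$ for the form \eqref{form}.
\end{thm}

\begin{cor}\label{sharp}
Let $\epsilon_N\to0$ be arbitrary. If $N\epsilon^d\to\infty$, then almost surely the full grids $G_N$ have hydrodynamic limit
\[
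\Big(qV,\ u\mapsto\kappa\int_Mw(x,x)q^2|\nabla u|^2\dd V\Big).
\]
Otherwise they almost surely do not, even after any $N$-dependent rescaling of time.
\end{cor}

\begin{rmk}[Example of initial distribution]
Let the sites be occupied independently with probabilities $\rho_0(x)$, where $\rho_0$ is continuous. The assumptions of theorem~\ref{main} then hold with $\zeta=\rho_0\,q(1-\theta(\lambda q))V$. The limiting density with respect to $qV$ is $(1-\theta(\lambda q))\rho_0+\theta(\lambda q)\rho_t$.
\end{rmk}

\begin{rmk}[Uniform samples]
Let $M$ be compact, $q=1/V(M)$, $w=1$ and $s=\lambda/V(M)$. For $s>\lambda_c$ the mobile particles follow
\[
\partial_t\rho=\frac{\sigma(s)}{\theta(s)V(M)}\,\Delta_M\rho .
\]
At $s=\infty$ the constant is $\kappa/V(M)$, as in \cite{GR}. For $s<\lambda_c$ there is no macroscopic motion. Condition (R) excludes only $s=\lambda_c$. If $\theta(\lambda_c)=0$, which is known for $d=2$ \citep{Alex}, then \eqref{mass} shows that there is no motion in that case either. We do not settle this single value for general $d$.
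\end{rmk}

\subsection{Convergence result}
We first prove theorem~\ref{crit}. Both directions pass through the statement
\begin{equation}\label{spec}
\langle\psi,F(-\Delta_N)\phi\rangle_N\to\langle\psi,F(-\cL)\phi\rangle_\mu\qquad\text{for all }\phi,\psi\in C_c(M),\ F\in C_b([0,\infty)).
\end{equation}
By polarization, this is weak convergence of the spectral measure of each $\phi$. The total masses $\|\phi\|_N^2$ converge, so it is enough that the Stieltjes transforms or the Laplace transforms converge. Using \eqref{spec} for $F$ and $F^2$ gives
\begin{equation}\label{strong}
\|F(-\Delta_N)\phi-\psi\|_N\to\|F(-\cL)\phi-\psi\|_\mu .
\end{equation}
Choosing $\psi$ close to $F(-\cL)\phi$, we see that
\begin{equation}\label{weakstrong}
\langle u_N,F(-\Delta_N)\phi\rangle_N\to\langle u,F(-\cL)\phi\rangle_\mu
\end{equation}
whenever the $u_N$ are uniformly bounded and $u_N\mu^N\to u\mu$. For random $u_N$ the same holds with convergence in probability.

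\head{Using convergence of the energies}
Assume (L) and (U). For $\alpha>0$,
\[
\langle\phi,(\alpha-\Delta_N)^{-1}\phi\rangle_N=\max_u\big\{2\langle\phi,u\rangle_N-\alpha\|u\|_N^2-\cE_N(u)\big\},
\]
and the same formula holds for $\cL$. The maximizers are bounded by $\|\phi\|_\infty/\alpha$. So (L) and weak lower semicontinuity of the norms bound the limit superior by $\langle\phi,(\alpha-\cL)^{-1}\phi\rangle_\mu$. Condition (U) and the density of $C_c^\infty(M)$ give the matching lower bound. This proves \eqref{spec}.

\head{Dynkin martingales}
Fix $t$ and $\phi$. The process $r\mapsto\pi^N_r(P^N_{t-r}\phi)$ is a martingale on $[0,t]$. By \eqref{cdc},
\[
\E\big(\pi_t^N(\phi)-\pi_0^N(P^N_t\phi)\big)^2\le\frac1N\int_0^t\cE_N(P_r^N\phi)\dd r\le\frac{\|\phi\|_N^2}{2N}.
\]
By \eqref{weakstrong}, $\pi_0^N(P_t^N\phi)\to\langle\rho_0,P_t\phi\rangle_\mu=\langle P_t\rho_0,\phi\rangle_\mu$ in probability. This gives convergence at each fixed time.

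For uniformity in time let $\tau>0$ and $f_N=P^N_\tau\phi$. The spectral theorem gives $\|\Delta_Nf_N\|_N\le\|\phi\|_N/\tau$ and $\cE_N(f_N)\le\|\phi\|_N^2/\tau$. By \eqref{cdc} and Doob's inequality, the martingale
\[
\pi^N_t(f_N)-\pi^N_0(f_N)-\int_0^t\pi_r^N(\Delta_Nf_N)\dd r
\]
tends to zero in probability, uniformly on $[0,T]$. The integral is Lipschitz in $t$ with constant $C/\tau$. Moreover
\[
\sup_t|\pi_t^N(f_N)-\pi_t^N(\phi)|\le C\|f_N-\phi\|_N\to C\|P_\tau\phi-\phi\|_\mu
\]
by \eqref{strong}, and the right side is small for small $\tau$. Since $t\mapsto\langle P_t\rho_0,\phi\rangle_\mu$ is continuous, convergence on a fine finite set of times now implies uniform convergence.

\head{Necessity}
Assume the hydrodynamic limit. Start from independent occupation variables with means $\psi(x)$, where $\psi\in C_c(M)$ and $0\le\psi\le1$. Then $\langle\psi,P_t^N\phi\rangle_N=\E\pi_t^N(\phi)\to\langle\psi,P_t\phi\rangle_\mu$. By linearity this holds for all $\psi\in C_c(M)$, so \eqref{spec} holds.

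For $\phi\in C_c^\infty(M)$ we get $\cE_N(P^N_\tau\phi)\to\cE(P_\tau\phi)\le\cE(\phi)$. Together with \eqref{strong} this gives (U) for $\phi_N=P^N_{\tau_N}\phi$, if $\tau_N\to0$ slowly enough.

Let $u_N$ be as in (L). We have $\cE_N(u_N)\ge-2\langle u_N,\Delta_NP^N_\tau\phi\rangle_N-\cE_N(P^N_\tau\phi)$, so \eqref{weakstrong} gives
\[
\liminf\cE_N(u_N)\ge-2\langle u,\cL P_\tau\phi\rangle_\mu-\cE(P_\tau\phi).
\]
Let $\phi\to u$ in $L^2(\mu)$. The right side becomes the integral of $r(2e^{-\tau r}-e^{-2\tau r})$ against the spectral measure of $u$, and this increases to $\cE(u)$ as $\tau\downarrow0$. This proves (L), and with it theorem~\ref{crit}.\qed

\head{Conclusion}
It remains to combine theorems~\ref{energy} and~\ref{crit}.

\begin{proof}[Proof of theorem~\ref{main}]
No edge joins a mobile point to a frozen one, so the restriction of the process to $G_N^\mob$ is the SEP on that grid. Theorems~\ref{energy} and~\ref{crit} give its limit. Each frozen component keeps its number of particles and has diameter less than $\sqrt\epsilon$. So the frozen part of $\pi^N_t(\phi)$ never moves by more than the modulus of continuity of $\phi$ at $\sqrt\epsilon$.
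\end{proof}

\begin{proof}[Proof of corollary~\ref{sharp}]
If $\lambda=\infty$, then $\mu_\mob^N\to qV$, so only $o(N)$ points are frozen and theorem~\ref{main} applies with $\zeta=0$.

Otherwise $N\epsilon^d\to\lambda<\infty$ along a subsequence. Let $u_N$ be the indicator of the union of the frozen components that meet a fixed small ball $B$. It has zero energy, whatever the time scale. Let $u\,qV$ be a limit point of $u_N\mu^N$. By \eqref{mass}, almost everywhere we have $u\ge1-\theta(\lambda q)>0$ on $B$ and $u=0$ off $\bar B$. Since $M$ is connected, $u$ has non-zero energy. So (L) fails, and theorem~\ref{crit} rules out the hydrodynamic limit.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Alexander(1996)]{Alex} K.~S. Alexander. The RSW theorem for continuum percolation and the CLT for Euclidean minimal spanning trees. \emph{Ann. Appl. Probab.} 6, 1996.
\bibitem[Armstrong and Dario(2018)]{AD} S.~Armstrong and P.~Dario. Elliptic regularity and quantitative homogenization on percolation clusters. \emph{Comm. Pure Appl. Math.} 71, 2018.
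\bibitem[Armstrong and Venkatraman(2023a)]{AV1} S.~Armstrong and R.~Venkatraman. Quantitative homogenization and large-scale regularity of Poisson point clouds. arXiv:2309.12900, 2023.
\bibitem[Armstrong and Venkatraman(2023b)]{AV2} S.~Armstrong and R.~Venkatraman. Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds. arXiv:2312.08149, 2023.
\bibitem[Braides and Caroccia(2022)]{BC} A.~Braides and M.~Caroccia. Asymptotic behavior of the Dirichlet energy on Poisson point clouds. arXiv:2203.16877, 2022.
\bibitem[Dubin et~al.(2026)]{DGM} K.~Dubin, C.~Gorski and M.~Michelen. The geometry of the giant component of random geometric graphs. arXiv:2606.01627, 2026.
\bibitem[Faggionato(2010)]{Fag10} A.~Faggionato. Hydrodynamic limit of symmetric exclusion processes in inhomogeneous media. arXiv:1003.5521, 2010.
\bibitem[Faggionato(2022)]{Fag22} A.~Faggionato. Hydrodynamic limit of simple exclusion processes in symmetric random environments via duality and homogenization. \emph{Probab. Theory Related Fields} 184, 2022.
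\bibitem[Fonseca and M\"uller(1992)]{FM} I.~Fonseca and S.~M\"uller. Quasi-convex integrands and lower semicontinuity in $L^1$. \emph{SIAM J. Math. Anal.} 23, 1992.
\bibitem[Garc\'ia Trillos et~al.(2020)]{GGHS} N.~Garc\'ia Trillos, M.~Gerlach, M.~Hein and D.~Slep\v{c}ev. Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator. \emph{Found. Comput. Math.} 20, 2020.
\bibitem[van Ginkel and Redig(2020)]{GR} B.~van Ginkel and F.~Redig. Hydrodynamic limit of the Symmetric Exclusion Process on a compact Riemannian manifold. \emph{J. Stat. Phys.} 178, 2020. arXiv:1812.07286.
\bibitem[Ishiwata et~al.(2026)]{IKT} S.~Ishiwata, H.~Kawabi and K.~Tsunoda. Hydrodynamic limit of exclusion processes with killing on weighted Riemannian manifolds via a graph discretization. arXiv:2609.06892, 2026.
\bibitem[Jara(2009)]{Jara} M.~Jara. Hydrodynamic limit of the exclusion process in inhomogeneous media. arXiv:0908.4120, 2009.
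\bibitem[Junn\'e et~al.(2024)]{JRV} J.~Junn\'e, F.~Redig and R.~Versendaal. Hydrodynamic limit of the symmetric exclusion process on complete Riemannian manifolds and principal bundles. arXiv:2410.20167, 2024.
\bibitem[Kuwae and Shioya(2003)]{KS} K.~Kuwae and T.~Shioya. Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry. \emph{Comm. Anal. Geom.} 11, 2003.
\bibitem[Mosco(1994)]{Mosco} U.~Mosco. Composite media and asymptotic Dirichlet forms. \emph{J. Funct. Anal.} 123, 1994.
\bibitem[Penrose(2003)]{Pen} M.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.
\bibitem[Penrose and Pisztora(1996)]{PP} M.~Penrose and A.~Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. Appl. Probab.} 28, 1996.
\bibitem[Ponce(2004)]{Ponce} A.~C. Ponce. An estimate in the spirit of Poincar\'e's inequality. \emph{J. Eur. Math. Soc.} 6, 2004.
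\bibitem[Tim\'ar(2013)]{Timar} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141, 2013.
\bibitem[Zhikov and Piatnitski(2006)]{ZP} V.~V. Zhikov and A.~L. Piatnitski. Homogenization of random singular structures and random measures. \emph{Izv. Math.} 70, 2006.
\end{thebibliography}

\section*{Appendix}

\begin{proof}[Proof of lemma~\ref{sparse}]
There are at most $C_d^n$ $*$-connected sets of $n$ sites that contain $z$. Each of them contains at least $n/(2r+1)^d$ sites at mutual distance larger than $r$. Hence
\[
\p(|K(z)|\ge n)\le\big(C_d\beta^{1/(2r+1)^d}\big)^n .
\]
Choose $\beta$ so small that this is at most $e^{-n}$ and that $\E|K(z)|^d\le\delta$.

Let $n=\lceil h^{-1/10}\rceil$. With probability $1-O(h^{-d}e^{-n})$ no cluster has more than $n$ sites. The variable $\phi(hz)|K(z)|^d\mathbf 1_{|K(z)|\le n}$ is $O(n^d)$ and depends only on the sites within distance $n$ of $z$. Split $\Lambda_h$ into $O(n^d)$ classes, within each of which these variables are independent. Hoeffding's inequality in each class shows that $h^d$ times their total exceeds its mean by $\alpha/2$ with probability at most $Cn^d\exp(-ch^{-d}n^{-4d})$. The mean is at most $\delta\int_B\phi+o(1)$, and both error probabilities are $O(h^j)$.
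\end{proof}

\begin{proof}[Proof of lemma~\ref{fill}]
\emph{Hulls.} Sparseness with $\phi=1$ gives $\max|K|^{d+1}=O(h^{-d})$, so $h\max|K|\to0$. For a bad cluster $K$, let the hull $\hat K$ be the set of sites from which every nearest neighbour path to infinity meets $K$. It lies in the smallest box containing $K$, so $|\hat K|\le|K|^d$. Let $\partial K$ be the set of sites outside $\hat K$ that are $*$-adjacent to $K$. By a lemma of Kesten (see \citealp{Timar}), this outer boundary of a finite $*$-connected set is nearest neighbour connected.

Let $K\ne K'$ be bad clusters. The set formed by $K'$ and its $*$-neighbours is nearest neighbour connected and misses $K$. So it lies either inside $\hat K$ or outside it, and in the first case $\hat K'\cup\partial K'\subset\hat K$. If neither cluster lies in the hull of the other, the hulls are disjoint: otherwise the first site of $K\cup K'$ on a path from a common site to infinity would lie in both. Thus the union $\mathcal H$ of all hulls is a disjoint union of maximal hulls, and $\partial K\cap\mathcal H=\emptyset$ when $\hat K$ is maximal.

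Put $\Lambda_h'=\Lambda_h\setminus\mathcal H$. For $0\le\phi\in C(\bar B)$ we have
\begin{equation}\label{holes}
\limsup h^d\sum_{z\in\mathcal H}\phi(hz)\le\limsup h^d\sum_z|K(z)|^{d-1}\phi(hz)\le\delta\int_B\phi .
\end{equation}
To get (a), follow the ray from $z$ in direction $e_1$. Whenever it is about to enter a maximal hull $\hat K$, walk in $\partial K$ to the site that follows the last visit of the ray to $\hat K$. This path avoids bad sites and stays within $o(1/h)$ of the ray.

\emph{Extension.} Let $\bar A_h=A_h$ on $\Lambda_h'$. On each maximal hull $\hat K$ let $\bar A_h$ be constant, equal to one of the values of $A_h$ on $\partial K$. If $\partial K\not\subset\Lambda_h$, use the value $0$. After scaling by $h$, such hulls stay away from any given compact subset of $B$ for small $h$.

Let $g_i(z)=|A_h(z+e_i)-A_h(z)|$ if both sites are good, and $0$ otherwise. Put $\bar g=(\sum_ig_i^2)^{1/2}$. Away from $\partial B$, an edge along which $\bar A_h$ changes either lies in $\Lambda'_h$ or joins $K$ to $\partial K$ for a maximal hull $\hat K$. For each $K$ there are at most $2d|K|$ edges of the second kind. Since $\partial K$ is connected, each has increment at most $\sum_{z\in\partial K}\sum_ig_i(z)$. So for $\psi\in C_c^\infty(B)$,
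\[
h^{d-1}\sum_z|\psi(hz)||\bar A_h(z+e_i)-\bar A_h(z)|\le h^{d-1}\sum_z|\psi(hz)|g_i(z)+C_dh^{d-1}\sum_z\psi_h^*(hz)X(z)\bar g(z).
\]
Here $X(z)=\sum_{|z'-z|_\infty=1}|K(z')|$, and $\psi_h^*(x)$ is the supremum of $|\psi|$ over a ball of radius $o(1)$ around $x$. We apply Cauchy--Schwarz to both sums and use sparseness together with $|K|^2\le|K|^d$. The limit superior is then at most
\begin{equation}\label{bv}
\|\psi\|_{2}\Big(\gamma_i(\operatorname{supp}\psi)^{1/2}+C_d\big(\delta\gamma(\operatorname{supp}\psi)\big)^{1/2}\Big).
\end{equation}

Regard $\bar A_h$ as a step function on cubes of side $h$. It is bounded in $L^\infty$ and, by the last estimate, in $BV_{\rm loc}(B)$. So a subsequence converges in $L^1(B)$ to some $v$. Summation by parts shows that $|\int v\,\partial_i\psi|$ is at most \eqref{bv}. This gives $v\in H^1(B)$ and (c). Finally $F(\cdot,\bar A_h)\to F(\cdot,v)$ in $L^1$, and by \eqref{holes} every weak-$*$ limit of the indicator of the union of the cubes of $\Lambda'_h$ is at least $1-\delta$ on $B$. This gives (b).
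\end{proof}

\end{document}
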